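\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\Zz}{\mathbf{Z}}
\newcommand{\Qq}{\mathbf{Q}}
\newcommand{\Rr}{\mathbf{R}}
\newcommand{\Ff}{\mathbf{F}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\proba}{\mathbf{P}}
\newcommand{\expect}{\mathbf{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Alt}{\mathfrak{A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
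\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Splitting fields of short random products in arithmetic groups of large rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a fixed split arithmetic group, the eigenvalues of a long random product generate a field whose Galois group is the Weyl group. We study how long the product must be when the rank $r$ grows. For all simply connected simple Chevalley groups over $\Zz$, with their Steinberg generators, we show that after $t\geq Cr\log r$ steps the Galois group contains the commutator subgroup of the Weyl group, except with probability $e^{-ct/r}$. The constants are absolute, and both the length and the rate are optimal up to their values. It follows that $r\log r$ is the threshold length for a random product of Dehn twists in genus $r$ to be pseudo-Anosov, and for a random product of Nielsen moves to be fully irreducible. At this length the walk is not equidistributed modulo any prime. In place of the large sieve, we use a trace inequality which compares the walk with two layers of uniform elements of small Levi subgroups, together with the recent zero-free half-plane for Dedekind zeta functions.
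\end{abstract}

\maketitle

\section{Introduction}

A guiding principle in the arithmetic of linear groups says that the eigenvalues of a ``random'' integral element of a split semisimple group are as independent as the group allows: the field they generate has the Weyl group as its Galois group. For random walks, this goes back to Rivin~\cite{Ri} and Kowalski~\cite{Ko} for special linear and symplectic groups. It was proved for all arithmetic groups by Jouve, Kowalski and Zywina~\cite{JKZ}, and extended to finitely generated linear groups by Lubotzky and Rosenzweig~\cite{LR}. Gorodnik and Nevo~\cite{GN} treated norm balls.

In all these results the group is fixed. The last section of~\cite{JKZ} points out that very short products may already be generic ($16$ generators suffice in $\mathbf{E}_8$), and asks about the distribution of the time at which a walk becomes generic. In this paper we find the order of magnitude of this time as the rank grows, up to an ambiguity of index at most $4$ in the Galois group. The answer is the smallest conceivable one: a constant multiple of the time needed to use every generator once.

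Let $\G$ be a simply connected simple Chevalley group over $\Zz$, of rank $r\geq 2$, with simple roots $\alpha_1,\ldots,\alpha_r$ and root homomorphisms $x_\alpha$. The group $\G(\Zz)$ is generated by the set
\[
S=\{1\}\cup\{x_{\alpha_i}(\pm1),\ x_{-\alpha_i}(\pm1)\,:\,1\leq i\leq r\}
\]
of \emph{Steinberg generators}~\cite[\S 8]{St}. Let $X_t=s_1\cdots s_t$, where the $s_j$ are independent and uniform in $S$.

For $g\in\G(\Qq)$, let $k_g$ be the splitting field of the characteristic polynomial of $g$ in a faithful representation. It does not depend on the representation, and $\Gal(k_g/\Qq)$ is a subquotient of the Weyl group $W$~\cite[Lemmas 2.3 and 2.4]{JKZ}. The commutator subgroup $W'$ has index $2$ or $4$ in $W$. We call $g$ \emph{nearly generic} if $\Gal(k_g/\Qq)$ is isomorphic to a subgroup of $W$ containing $W'$.

\begin{theorem}\label{th-main}
There are absolute constants $c,C>0$ such that the following hold for every $\G$ as above.
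\begin{enumerate}
\item For all $t\geq Cr\log r$, we have
\[
\proba(X_t\text{ is not nearly generic})\leq e^{-ct/r}.
\]
\item If $r\geq 4$, this probability is at least $e^{-t/r}$ for all $t\geq 0$. Moreover, with probability $1-O(r^{-1/2})$, no $X_t$ with $t\leq r\log r$ is nearly generic.
\item For all $t\geq 0$, we have
\[
\proba\bigl(\Gal(k_{X_t}/\Qq)\not\cong W\bigr)\leq Ce^{-ct/r^3}.
\]
\end{enumerate}
\end{theorem}

The main assertion is (i), and (ii) shows that it is sharp. We do not know whether $W'$ can be replaced by $W$ in (i); see Section~\ref{sec-comments}. Theorem~\ref{th-general} allows more general distributions for the steps.

\begin{example}\label{ex-intro}
In the following illustrations, proved in Section~\ref{sec-final}, $r$ is sufficiently large and $t\geq Cr\log r$.

(1) Multiply $t$ elementary matrices $\mathrm{Id}\pm E_{i,j}$ in $\SL(r+1,\Zz)$, chosen uniformly among all of them (as in~\cite[Example 5.1]{JKZ}). With probability at least $1-e^{-ct/r}$, the characteristic polynomial of the product is irreducible, with Galois group $\Alt_{r+1}$ or $\Sym_{r+1}$.

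(2) On a closed orientable surface of genus $r$, multiply $t$ Dehn twists chosen uniformly among the $3r-1$ Lickorish generators and their inverses. With probability at least $1-e^{-ct/r}$, the product is pseudo-Anosov.

(3) In the free group on $y_1,\ldots,y_{r+1}$, compose $t$ automorphisms chosen uniformly among the Nielsen moves $y_i\mapsto y_iy_j^{\pm1}$ and $y_i\mapsto y_j^{\pm1}y_i$. With probability at least $1-e^{-ct/r}$, the result is fully irreducible.

If instead $t\leq\frac12r\log r$, each conclusion fails with probability tending to $1$ as $r\to\infty$. For fixed $r$ and $t\to\infty$, genericity in (2) and (3) is due to Rivin~\cite{Ri}, and for (2) also to Kowalski~\cite{Ko} and Maher~\cite{Ma}.
\end{example}

The sieve arguments of~\cite{Ko,JKZ,LR} rest on the equidistribution of $X_t$ in the groups $\G(\Ff_p)$. By counting, this cannot happen before $t$ is of order $r^2/\log r$. We show instead that the \emph{mean number of fixed points} of $X_t$ on certain flag varieties over $\Ff_p$ reaches equilibrium after $O(r\log p)$ steps. This mean is the trace of a power of a self-adjoint operator, so it can be estimated by comparing quadratic forms. The comparison replaces the walk by just two layers of uniform elements of Levi subgroups of bounded rank, and for these the fixed points can be counted by hand.

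\begin{remark}
(1) We pass from fixed points modulo primes to Galois groups through the prime ideal theorem and multiple transitivity. This strategy is due to Breuillard and Varj\'u~\cite{BV}, for random polynomials. It was applied to matrices with independent entries in~\cite{Eb,FJSS,BGS}. Those arguments assume the Riemann Hypothesis for Dedekind zeta functions. A fixed zero-free half-plane is enough here, and we quote it from the 2026 preprint of Cureton and Thorner~\cite{CT} (Theorem~\ref{th-zero-free} below), which builds on~\cite{OAI}; see also~\cite{Liu}. Sections~\ref{sec-finite} and~\ref{sec-walks}, which contain the new estimates, do not depend on it.

(2) Comparison of Dirichlet forms is a method of Diaconis and Saloff-Coste~\cite{DSC}. Alon and Kozma~\cite{AK} used traces of heat operators to count cycles in the interchange process. Schuster, Haferkamp and Huang~\cite{SHH} showed that two layers of overlapping random blocks imitate Haar measure in the setting of quantum circuits.
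\end{remark}

The paper is arranged as follows. Section~\ref{sec-galois} reduces near genericity to transitivity on $6$-tuples of eigenvalues. Section~\ref{sec-reduction} detects this transitivity by counting invariant flags modulo primes. Section~\ref{sec-finite} proves the main trace estimate over finite fields, and Section~\ref{sec-walks} transfers it to random walks. The pieces are assembled in Section~\ref{sec-final}, and Section~\ref{sec-comments} discusses what remains open.

\medskip
\textbf{Notation.} We write $\Sym_n$ and $\Alt_n$ for the symmetric and alternating groups, and $d_K$ for the absolute value of the discriminant of a number field $K$. Unitary representations are finite-dimensional. For self-adjoint operators, $A\geq B$ means that $A-B$ is positive semidefinite; by the min-max principle this implies $\Tr e^{-A}\leq\Tr e^{-B}$. Implied constants never depend on $r$, $p$ or $t$.

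\section{Splitting fields and tuples of eigenvalues}\label{sec-galois}

In Sections~\ref{sec-galois} to~\ref{sec-walks}, we assume that $r\geq 8$ and that $\G$ is one of $\SL(r+1)$, $\Spin(2r+1)$, $\Sp(2r)$, $\Spin(2r)$ (types $A$, $B$, $C$, $D$). Let $\rho$ be the natural representation, on a lattice $V$ of rank $n\leq 2r+1$. Outside type $A$, it preserves a symmetric or alternating form which is nondegenerate modulo odd primes. For $g\in\G(\Zz)$, put
\[
P_g(T)=\det(T-\rho(g))\in\Zz[T].
\]

In type $A$ we have $W=\Sym_{r+1}$ and $W'=\Alt_{r+1}$. In the other types, the roots of $P_g$ have the form $\lambda_1^{\pm1},\ldots,\lambda_r^{\pm1}$, together with $1$ in type $B$. Then $W\subseteq\{\pm1\}^r\rtimes\Sym_r$ and $W'=E\rtimes\Alt_r$, where $E$ is the group of even sign changes.

We will work with elements satisfying the condition
\begin{equation}\label{eq-star}
\text{neither $1$ nor $-1$ is a multiple root of $P_g$.}
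\end{equation}
Let $\Omega(g)$ be the set of tuples $(a_1,\ldots,a_6)$ of nonzero algebraic numbers such that
\begin{equation}\label{eq-divides}
\prod_{j=1}^6(T-a_j)\ \Big|\ P_g\quad\text{(type $A$)},\qquad
\prod_{j=1}^6(T-a_j)(T-a_j^{-1})\ \Big|\ P_g\quad\text{(other types)}.
\end{equation}
This set is nonempty, has at most $n^6$ elements, and is stable under $\Gal(\overline{\Qq}/\Qq)$. Outside type $A$, condition~\eqref{eq-star} implies that no $a_j$ equals $\pm1$.

\begin{proposition}\label{pr-galois}
Suppose that $g\in\G(\Zz)$ satisfies~\eqref{eq-star} and that $\Gal(\overline{\Qq}/\Qq)$ is transitive on $\Omega(g)$. Then $P_g$ has simple roots, $g$ is regular semisimple, and $k_g$ is the splitting field of $P_g$. As a group of permutations of the roots, $\Gal(k_g/\Qq)$ lies between $W'$ and $W$.
\end{proposition}

\begin{proof}
Suppose that $P_g$ has a multiple root $\lambda$. In type $A$, some tuple in $\Omega(g)$ has $a_1=a_2$, hence all do. Then all roots are equal, so $P_g=(T\pm1)^n$, contrary to~\eqref{eq-star}. In the other types, $\Omega(g)$ contains tuples beginning with $(\lambda,\lambda)$ and with $(\lambda,\lambda^{-1})$. These are not conjugate, since $\lambda\neq\pm1$. So the roots are simple.

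The kernel of $\rho$ is finite and every root of $\G$ is a difference of weights of $\rho$. Hence $g$ is regular semisimple; let $\T_g$ be its maximal torus. As $\G$ is split, the Galois group acts on the characters of $\T_g$ through a subgroup $\Gamma$ of $W$~\cite[Prop. 2.1]{JKZ}. The weights of $\rho$ span the character group over $\Qq$, and $\chi\mapsto\chi(g)$ is a Galois-equivariant bijection from these weights to the roots of $P_g$. So $P_g$ and $\T_g$ have the same splitting field, with Galois group $\Gamma$. The field $k_g$ lies between these two~\cite[Lemma 2.4]{JKZ}, so it equals both.

By the classification of finite simple groups, a $6$-transitive permutation group contains the alternating group~\cite[Th. 4.11]{Ca}. This settles type $A$. In the other types it shows that the image of $\Gamma$ in $\Sym_r$ contains $\Alt_r$.

Let $Z=\Gamma\cap\{\pm1\}^r$, and let $\Gamma_0$ be the subgroup of $\Gamma$ preserving each pair $\{\lambda_i,\lambda_i^{-1}\}$ with $i\leq6$. By transitivity, $\Gamma_0$ surjects onto $\{\pm1\}^6$. Since $\Gamma_0/Z$ is $\Alt_{r-6}$ or $\Sym_{r-6}$, we must have $|Z|>2$. So $Z$ contains a non-constant vector $z$. For a suitable $3$-cycle $\sigma$, the element $z\cdot\sigma(z)$ of $Z$ changes exactly two signs, and therefore $E\subseteq Z$. Finally, $\Gamma/E$ is a subgroup of $\{\pm1\}\times\Sym_r$ whose projection contains $\Alt_r$. Its commutator subgroup is then $\Alt_r$, so $\Gamma\supseteq W'$.
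\end{proof}

\section{Reductions modulo primes and invariant flags}\label{sec-reduction}

We use the following result. Any fixed number less than $1$ would serve in place of $31/32$.

\begin{theorem}[{Cureton--Thorner~\cite[Th. 1.1]{CT}}]\label{th-zero-free}
For every number field $K$, the Dedekind zeta function $\zeta_K(s)$ has no zero with $\mathrm{Re}(s)>31/32$.
\end{theorem}

Fix a smooth function $w\geq0$, supported in $[1,2]$, with integral $1$. For $x$ larger than a suitable absolute constant, let $\nu_x$ be the probability measure on primes with $\nu_x(p)$ proportional to $w(p/x)\log p$. Let $N_K(p)$ be the number of prime ideals of norm $p$ in $K$.

\begin{lemma}\label{lm-pit}
We have $\nu_x(p)\ll(\log p)/x$. For every number field $K$ of degree $d$, we have
\[
\sum_p\nu_x(p)N_K(p)=1+O\bigl((d+\log d_K)x^{-1/32}\bigr).
\]
\end{lemma}

\begin{proof}
Put $\tilde w(s)=\int w(u)u^{s-1}du$. The explicit formula gives
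\[
\sum_{\p}\sum_{m\geq1}w(N\p^m/x)\log N\p=x-\sum_z\tilde w(z)x^z,
\]
where $z$ runs over the zeros of $\zeta_K$. The trivial zeros contribute $O(d)$. There are $O(\log d_K+d\log(|y|+2))$ nontrivial zeros with $|\mathrm{Im}(z)-y|\leq1$~\cite[Lemma 5.4]{LO}, and $\tilde w$ decays rapidly in vertical strips. By Theorem~\ref{th-zero-free}, these zeros contribute $O((d+\log d_K)x^{31/32})$. On the left, the terms where $N\p^m$ is not prime contribute $O(d\sqrt x)$. The case $K=\Qq$ evaluates the normalizing factor of $\nu_x$, and both assertions follow.
\end{proof}

For an odd prime $p$, put $V_p=V/pV$. Let $\mathcal{F}_p$ be the set of flags $U_1\subset\cdots\subset U_6$ in $V_p$ with $\dim U_j=j$, where $U_6$ is required to be totally isotropic outside type $A$. These are the $\Ff_p$-points of the quotient of $\G$ by a parabolic subgroup, so $\G(\Ff_p)$ is transitive on $\mathcal{F}_p$. Let $F_p(g)$ be the number of fixed points of $g$ on $\mathcal{F}_p$.

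\begin{proposition}\label{pr-flags}
Let $g\in\G(\Zz)$ satisfy~\eqref{eq-star}, and let $B\geq1$ bound the absolute values of the roots of $P_g$. Put $o(g)=1$ if the Galois group is transitive on $\Omega(g)$, and $o(g)=2$ otherwise. Then
\[
\sum_p\nu_x(p)F_p(g)\geq o(g)-O\bigl(r^8x^{-1/32}\log 2B\bigr).
\]
\end{proposition}

\begin{proof}
Choose non-conjugate tuples $a^{(i)}\in\Omega(g)$ for $1\leq i\leq o(g)$. Let $K_i$ be the field generated by the entries of $a^{(i)}$; these entries are algebraic units, and $[K_i:\Qq]\leq n^6$.

Adjoin the six entries one at a time. The different of each step divides $f'(a)$, where $f$ is the minimal polynomial of the new entry $a$ over the previous field. All conjugates of $f'(a)$ have absolute value at most $(2B)^n$. Hence
\begin{equation}\label{eq-disc}
\log d_{K_i}\leq 6n^7\log 2B.
\end{equation}
Let $D$ be the product of the differences $\lambda-\lambda'$, over ordered pairs of distinct elements of the set consisting of $\pm1$ and the roots of $P_g$. It is a nonzero integer, and $\log|D|\ll r^2\log2B$. We claim that
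\begin{equation}\label{eq-local}
F_p(g)\geq\sum_iN_{K_i}(p)\qquad\text{for all }p\nmid 2D.
\end{equation}

Let $\p$ be a prime of norm $p$ in $K_i$. Reducing $a^{(i)}$ modulo $\p$ gives $(b_1,\ldots,b_6)\in(\Ff_p^\times)^6$ satisfying~\eqref{eq-divides} modulo $p$. Choose an eigenvector $v\in V_p$ with eigenvalue $b_1$. In type $A$, pass to $V_p/\langle v\rangle$. In the other types, $b_1\neq\pm1$ because $p\nmid D$. So $v$ is isotropic, and we pass to $v^\perp/\langle v\rangle$, which removes the factor $(T-b_1)(T-b_1^{-1})$ from the characteristic polynomial. After six such steps we obtain a flag in $\mathcal{F}_p$, fixed by $g$, with successive eigenvalues $b_1,\ldots,b_6$.

It remains to see that $(b_1,\ldots,b_6)$ determines $(i,\p)$. Fix a prime $\mathfrak{P}$ of $\overline{\Qq}$ above $p$, and an embedding $\sigma\colon K_i\to\overline{\Qq}$ such that $\sigma^{-1}(\mathfrak{P})=\p$. Then $(b_1,\ldots,b_6)$ is the reduction of $\sigma(a^{(i)})$ modulo $\mathfrak{P}$. Distinct roots of $P_g$ remain distinct modulo $\mathfrak{P}$, so this determines $\sigma(a^{(i)})$, and hence $i$, $\sigma$ and $\p$. This proves~\eqref{eq-local}.

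Now average~\eqref{eq-local}, using Lemma~\ref{lm-pit} and~\eqref{eq-disc}. The omitted primes have total mass $O(x^{-1}\log|2D|)$ and satisfy $N_{K_i}(p)\leq n^6$, so their effect is absorbed in the error term.
\end{proof}

\section{Levi subgroups and fixed vectors over finite fields}\label{sec-finite}

This section concerns only the finite group $\G(\Ff_p)$. Let $\varphi_i\colon\SL(2)\to\G$ be the homomorphism attached to $\alpha_i$, and let $L_i=\varphi_i(\SL(2,\Ff_p))$. These subgroups generate $\G(\Ff_p)$. For $i\neq j$, the groups $L_i$ and $L_j$ commute unless $i$ and $j$ are adjacent in the Dynkin diagram. In a unitary representation of $\G(\Ff_p)$, let $\Pi_i$ be the orthogonal projection on the vectors fixed by $L_i$, and put
\[
H=\sum_{i=1}^r(1-\Pi_i).
\]
Let $\cH_k$ be the permutation representation of $\G(\Ff_p)$ on the set $V_p^k$, and let $\cH_k^0$ be the orthogonal complement of its invariant vectors. Our goal is the following estimate.

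\begin{proposition}\label{pr-heat}
For each $k\geq1$ there are constants $r_0$ and $A$, depending only on $k$, such that
\[
\Tr\bigl(e^{-sH}\mid\cH_k^0\bigr)\leq e^{-s/4}
\]
whenever $p\geq r\geq r_0$ and $s\geq A\log p$.
\end{proposition}

The dimension of $\cH_k$ is $p^{kn}$, so a spectral gap alone would require $s$ to be of order $r\log p$. The point is to save this factor $r$.

\subsection{A uniform spectral gap}

For $I\subseteq\{1,\ldots,r\}$, let $\Pi_I$ be the projection on the vectors fixed by all $L_i$ with $i\in I$, and let $H_I=\sum_{i\in I}(1-\Pi_i)$. The next lemma combines the multiplicity argument of Sarnak and Xue~\cite{SX} with the familiar angle criterion~\cite{FNW,DJ}.

\begin{lemma}\label{lm-gap}
There is an absolute constant $p_0$ such that $H_I\geq\frac12(1-\Pi_I)$ for all $p\geq p_0$, all $I$, and all unitary representations of $\G(\Ff_p)$.
\end{lemma}

\begin{proof}
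We first show that, for adjacent $i$, $j$ and large $p$,
\begin{equation}\label{eq-angle}
\|\Pi_i\Pi_j-\Pi_{\{i,j\}}\|\leq 1/6.
\end{equation}
The group generated by $L_i$ and $L_j$ is a quotient of $\K(\Ff_p)$, where $\K$ is $\SL(3)$ or $\Sp(4)$. It suffices to bound $\|\Pi_i\Pi_j\|$ in a nontrivial irreducible representation $\sigma$ of $\K(\Ff_p)$. Such a representation is nontrivial on a copy of $\SL(2,\Ff_p)$, so $\dim\sigma\geq(p-1)/2$.

For some absolute $\ell$, the product map $\psi\colon(\SL(2)\times\SL(2))^\ell\to\K$ defined by $\varphi_i$ and $\varphi_j$ is dominant over $\Qq$~\cite[Prop. 2.2]{Bo}. By generic flatness, there is a nonzero $f\in\Zz[\K]$ such that the fibers of $\psi$ above $\{f\neq0\}$ have dimension at most $6\ell-\dim\K$. For large $p$, the function $f\circ\psi$ is nonzero modulo $p$.

A variety of dimension $e$ and bounded complexity has $O(p^e)$ points over $\Ff_p$. So the image under $\psi$ of the uniform measure is a sum $\eta_0+\eta_1$ of nonnegative measures, where $\eta_1$ has mass $O(1/p)$ and $\eta_0(g)\ll|\K(\Ff_p)|^{-1}$ for all $g$. The Plancherel formula gives $(\dim\sigma)\|\sigma(\eta_0)\|^2\ll1$. Therefore
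\[
\|\Pi_i\Pi_j\|^{2\ell}=\|(\Pi_i\Pi_j\Pi_i)^\ell\|\leq\|(\Pi_i\Pi_j)^\ell\|=\|\sigma(\eta_0+\eta_1)\|\ll p^{-1/2},
\]
which proves~\eqref{eq-angle}.

Put $h_i=1-\Pi_i$. Orthogonal projections $P$, $Q$ satisfy $\|P+Q\|\leq1+\|PQ\|$. By~\eqref{eq-angle}, the nonzero eigenvalues of $h_i+h_j$ are thus at least $5/6$. Expanding $(h_i+h_j)^2\geq\frac56(h_i+h_j)$ gives
\[
h_ih_j+h_jh_i\geq-\tfrac16(h_i+h_j).
\]
For non-adjacent $i$, $j$, the projections commute and $h_ih_j\geq0$. Each vertex has at most three neighbors, so $H_I^2\geq\frac12H_I$. The kernel of $H_I$ is the image of $\Pi_I$, and the lemma follows.
\end{proof}

\subsection{Two layers of uniform blocks}

Fix $m\geq1$ and put $a=m^2+1$. Split $\{1,\ldots,aN\}$ into consecutive intervals $C_1,\ldots,C_N$ of length $a$, and put $B_j=C_j\cup C_{j+1}$ for $1\leq j<N$. Let $\SL(B_j)$ be the copy of $\SL(2a,\Ff_p)$ in $\SL(aN,\Ff_p)$ acting on the coordinates in $B_j$. Let $g_j\in\SL(B_j)$ be independent and uniform, and put
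\[
g_{\mathrm{odd}}=\prod_{j\text{ odd}}g_j,\qquad g_{\mathrm{even}}=\prod_{j\text{ even}}g_j,\qquad
d=\dim\ker(g_{\mathrm{odd}}\,g_{\mathrm{even}}-1).
\]
Within each product, the factors act on disjoint sets of coordinates.

\begin{lemma}\label{lm-layers}
If $2\leq N\leq p$, then $\expect(p^{md})\leq e^2p^{m^2}$.
\end{lemma}

\begin{proof}
The integer $p^{md}$ counts the pairs $(v,w)$ of $aN\times m$ matrices over $\Ff_p$ such that
\begin{equation}\label{eq-pair}
g_{\mathrm{even}}v=w,\qquad g_{\mathrm{odd}}w=v.
\end{equation}
Fix a pair for which this has positive probability. Each of $C_1$ and $C_N$ is untouched by one of the two layers, so $v$ and $w$ agree in those rows. Also, for each $j$, the rows of $v$ indexed by $B_j$ span the same subspace $E_j\subseteq\Ff_p^m$ as those of $w$. Put $e_j=\dim E_j$.

As $m<2a$, the group $\SL(2a,\Ff_p)$ is transitive on the $2a\times m$ matrices with row space $E_j$. The number of these is
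\[
\prod_{0\leq i<e_j}(p^{2a}-p^i)\geq(1-p^{m-2a})p^{2ae_j}\geq(1+1/p)^{-1}p^{2ae_j}.
\]
The equations~\eqref{eq-pair} require each $g_j$ to send one given such matrix to another. Since $N\leq p$, their probability is at most $e\prod_jp^{-2ae_j}$.

Next we count the pairs $(v,w)$ with given $E_1,\ldots,E_{N-1}$. For $2\leq j<N$, the rows of both matrices indexed by $C_j$ lie in $E_{j-1}\cap E_j$. The number of pairs is therefore at most
\[
p^{ae_1}p^{ae_{N-1}}\prod_{j=2}^{N-1}p^{2a\dim(E_{j-1}\cap E_j)}.
\]
Write $\delta(U,U')=\dim U+\dim U'-2\dim(U\cap U')$, which is at least $1$ when $U\neq U'$. Multiplying the two bounds, we get
\[
\expect(p^{md})\leq e\sum_{E_1,\ldots,E_{N-1}}\ \prod_{j=2}^{N-1}p^{-a\delta(E_{j-1},E_j)}.
\]
There are at most $p^{m^2}$ subspaces of $\Ff_p^m$. Summing successively over $E_{N-1},\ldots,E_1$, we find that the sum is at most $p^{m^2}(1+p^{m^2-a})^{N-2}\leq ep^{m^2}$.
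\end{proof}

\subsection{Proof of Proposition~\ref{pr-heat}}

With the standard numbering, $\alpha_1,\ldots,\alpha_{r-1}$ form a diagram of type $A_{r-1}$ and define a homomorphism $\SL(r)\to\G$. As an $\SL(r,\Ff_p)$-module, $V_p$ is the sum of $\Ff_p^r$, its dual (outside type $A$), and a trivial module of dimension at most $1$. So for $g\in\SL(r,\Ff_p)$,
\begin{equation}\label{eq-character}
\Tr(g\mid\cH_k)=p^{k\dim\ker(g-1\mid V_p)}\leq p^{k+2k\dim\ker(g-1\mid\Ff_p^r)}.
\end{equation}

Take $m=2k$, $a=m^2+1$, $N=\lfloor r/a\rfloor$ and $r_0=\max(2a,p_0)$. View the groups $\SL(B_j)$ inside $\SL(r,\Ff_p)$, and let $Q_j$ be the projection of $\cH_k$ on the vectors fixed by $\SL(B_j)$. Then $Q_j=\Pi_{I_j}$ for an interval $I_j$, and each $i$ lies in at most two of these intervals. By Lemma~\ref{lm-gap},
\[
H\geq\frac12\sum_jH_{I_j}\geq\frac14(H_{\mathrm{odd}}+H_{\mathrm{even}}),
\]
where $H_{\mathrm{odd}}$ and $H_{\mathrm{even}}$ are the sums of $1-Q_j$ over odd and even $j$. The Golden--Thompson inequality $\Tr e^{X+Y}\leq\Tr(e^Xe^Y)$ for self-adjoint $X$, $Y$~\cite[\S IX.3]{Bh} gives, for any $s_0\geq0$,
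\begin{equation}\label{eq-gt}
\Tr(e^{-s_0H}\mid\cH_k)\leq\Tr\bigl(e^{-s_0H_{\mathrm{odd}}/4}e^{-s_0H_{\mathrm{even}}/4}\mid\cH_k\bigr).
\end{equation}

The right side has a probabilistic meaning. With $u=e^{-s_0/4}$, we have
\[
e^{-s_0(1-Q_j)/4}=u+(1-u)Q_j,
\]
and $Q_j$ is the expectation of the action of $g_j$. Moreover, the $Q_j$ of a given parity commute. Let $J\subseteq\{1,\ldots,N-1\}$ contain each index with probability $u$, independently of everything else. Let $g_J$ be obtained from $g_{\mathrm{odd}}\,g_{\mathrm{even}}$ by deleting the factors with $j\in J$. Then the right side of~\eqref{eq-gt} is $\expect\Tr(g_J\mid\cH_k)$.

Deleting one factor changes the product by a matrix of rank at most $2a$, and fewer than $a$ coordinates lie outside the blocks. Hence
\[
\dim\ker(g_J-1\mid\Ff_p^r)\leq d+a+2a|J|.
\]
Now $J$ and $d$ are independent. By~\eqref{eq-character} and Lemma~\ref{lm-layers},
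\[
\Tr(e^{-s_0H}\mid\cH_k)\leq p^{k(2a+1)}\,\expect(p^{4ak|J|})\,\expect(p^{md})
\leq e^2p^{k(2a+1)+m^2}(1+up^{4ak})^N.
\]
Choose $s_0=4(4ak+1)\log p$, so that $up^{4ak}=1/p$ and the last factor is at most $e$. On $\cH_k^0$ we have $H\geq\frac12$, by Lemma~\ref{lm-gap}. Thus for $s\geq s_0$,
\[
\Tr(e^{-sH}\mid\cH_k^0)\leq e^{3}p^{k(2a+1)+m^2}e^{-(s-s_0)/2}.
\]
This is at most $e^{-s/4}$ when $s\geq A\log p$, for a suitable $A$ depending on $k$. \qed

\section{Traces of random walks on Chevalley groups}\label{sec-walks}

Let $0<\kappa<1$. A symmetric probability measure $\mu$ on $\G(\Zz)$ is \emph{$\kappa$-admissible} if the following conditions hold, the first two for every vector $v$ in every unitary representation of $\G(\Zz)$:
\begin{itemize}
\item[(A1)] $\displaystyle\sum_g\mu(g)\|gv-v\|^2\geq\frac{\kappa}{r}\sum_{s\in S}\|sv-v\|^2$;
\item[(A2)] $\displaystyle\sum_g\mu(g)\|gv+v\|^2\geq\kappa\|v\|^2$;
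\item[(A3)] for some Euclidean norm on $V\otimes\Rr$, we have $\|\rho(g)\|\leq1/\kappa$ whenever $\mu(g)>0$.
\end{itemize}

\begin{example}\label{ex-admissible}
The measures below are $\kappa$-admissible for an absolute $\kappa$. In each case (A3) is clear in the standard basis. For (A2), we use that a relation $g_1\cdots g_\ell=1$ with $\ell$ odd gives, by telescoping the product of the operators $-g_j$,
\begin{equation}\label{eq-odd}
4\|v\|^2\leq\ell\sum_j\|g_jv+v\|^2.
\end{equation}
Any generating set of a nontrivial perfect group satisfies a relation of odd length.

(1) \emph{The uniform measure on $S$.} Condition (A1) is immediate. For $i\leq r-2$, the generators attached to $\pm\alpha_i$ and $\pm\alpha_{i+1}$ satisfy a fixed odd relation coming from $\SL(3,\Zz)$. Summing~\eqref{eq-odd} over $i$ gives (A2).

(2) \emph{The uniform measure on the matrices $e_{ij}^{\pm1}=\mathrm{Id}\pm E_{i,j}$ in $\SL(r+1,\Zz)$.} For distinct $i$, $j$, $l$, the relation $e_{ij}=[e_{il},e_{lj}]$ gives
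\[
\|e_{ij}v-v\|^2\leq8\|e_{il}v-v\|^2+8\|e_{lj}v-v\|^2.
\]
Averaging over $l$ and summing over $|i-j|=1$ gives (A1). The same relation has length $5$, and averaging~\eqref{eq-odd} over $(i,j,l)$ gives (A2).

(3) \emph{The image in $\Sp(2r,\Zz)$ of the uniform measure on the Lickorish twists and their inverses.} The eight twists belonging to three consecutive handles act on homology as the Lickorish generators in genus $3$. So they generate the corresponding copy of $\Sp(6,\Zz)$, which is perfect~\cite[Ch. 4--6]{FM}. Each Steinberg generator lies in one of these $r-2$ copies, and is a word of bounded length in its eight twists. Each twist belongs to at most three copies. This gives (A1), and summing~\eqref{eq-odd} over the copies gives (A2).
\end{example}

From now on $\mu$ is $\kappa$-admissible, $X_t$ is a product of $t$ independent elements with law $\mu$, and constants may depend on $\kappa$. For a unitary representation $\pi$ of $\G(\Zz/q\Zz)$, put $M=\sum_g\mu(g)\pi(g)$. This operator is self-adjoint, and $\expect\,\pi(X_t)=M^t$. Define $\Pi_i$ and $H$ as before, using the groups $\varphi_i(\SL(2,\Zz/q\Zz))$.

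\begin{lemma}\label{lm-compare}
There is $c_1>0$, depending only on $\kappa$, such that $1-M^2\geq(c_1/r)H$ for all $q$ and $\pi$.
\end{lemma}

\begin{proof}
By Selberg's theorem, $\SL(2,\Zz)$ has Property $(\tau)$ with respect to its congruence subgroups~\cite[\S 4.4]{Lu}. So there is an absolute $c_0>0$ such that
\[
\|x_{\alpha_i}(1)v-v\|^2+\|x_{-\alpha_i}(1)v-v\|^2\geq c_0\|v-\Pi_iv\|^2.
\]
The left sides of (A1) and (A2) are $2\langle(1-M)v,v\rangle$ and $2\langle(1+M)v,v\rangle$. Hence $1-M\geq(\kappa c_0/r)H$ and $1+M\geq\kappa/2$. The second inequality gives $1-M^2\geq(\kappa/2)(1-M)$, and the lemma follows.
\end{proof}

We regard $V_p^k$ as $\mathrm{Hom}(\Ff_p^k,V_p)$, so that $\GL(k,\Ff_p)$ acts on the right.

\begin{proposition}\label{pr-moments}
For each $k\geq1$ there are positive constants $r_0$, $C_1$, $c_2$ such that, for $p\geq r\geq r_0$ and $t\geq C_1r\log p$,
\begin{equation}\label{eq-trace}
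\Tr\bigl(|M|^t\mid\cH_k^0\bigr)\leq e^{-c_2t/r}.
\end{equation}
In particular, let $\gamma\in\GL(k,\Ff_p)$, and let $n_\gamma$ be the number of $\G(\Ff_p)$-orbits in $V_p^k$ which are stable under $\gamma$. Then
\[
\Bigl|\,\expect\bigl|\{v\in V_p^k:X_tv=v\gamma\}\bigr|-n_\gamma\Bigr|\leq e^{-c_2t/r}.
\]
\end{proposition}

\begin{proof}
For $|\lambda|\leq1$ we have $|\lambda|^t\leq\exp(-t(1-\lambda^2)/2)$. By Lemma~\ref{lm-compare}, the trace in~\eqref{eq-trace} is at most $\Tr(e^{-sH}\mid\cH_k^0)$ with $s=c_1t/(2r)$. Proposition~\ref{pr-heat} then gives~\eqref{eq-trace}.

Let $R$ be the unitary operator on $\cH_k$ induced by $v\mapsto v\gamma^{-1}$. It commutes with $\G(\Ff_p)$, and the expectation in the statement is $\Tr(M^tR)$. The invariant vectors contribute $n_\gamma$ to this trace. The contribution of $\cH_k^0$ is bounded by~\eqref{eq-trace}.
\end{proof}

\begin{corollary}\label{cor-moments}
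There are positive constants $r_0$, $C_1$, $c_2$ such that, for $p\geq r\geq r_0$ and $t\geq C_1r\log p$:
\begin{enumerate}
\item $|\expect F_p(X_t)-1|\leq e^{-c_2t/r}$;
\item the probability that $X_t$ fails~\eqref{eq-star} is at most $26/p$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) The transitive set $\mathcal{F}_p$ is a quotient of an invariant subset of $V_p^6$. So its permutation representation is the sum of one trivial representation and a subrepresentation of $\cH_6^0$. Apply~\eqref{eq-trace} with $k=6$.

(ii) Let $b=\pm1$, and define $\gamma\in\GL(2,\Ff_p)$ by $(v_1,v_2)\gamma=(bv_1,v_1+bv_2)$. The solutions of $X_tv=v\gamma$ correspond to the vectors $v_2\in\ker(X_t-b)^2$. If $b$ is a multiple root of $P_{X_t}$, there are at least $p^2$ of them.

We claim that $n_\gamma\leq12p$. The kernel of $v\colon\Ff_p^2\to V_p$ is constant on an orbit. If the orbit is $\gamma$-stable, this kernel is one of the three $\gamma$-invariant subspaces. In type $A$ it determines the orbit. In the other types, Witt's theorem shows that an orbit of the full isometry group is determined by the kernel and the pulled-back form, which must also be $\gamma$-invariant. There are $p$ alternating forms on $\Ff_p^2$. There are also $p$ invariant symmetric forms, since invariance forces $\langle v_1,v_1\rangle=\langle v_1,v_2\rangle=0$. Finally, $\rho(\G(\Ff_p))$ has index at most $4$ in the isometry group. This proves the claim.

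By Proposition~\ref{pr-moments} with $k=2$ and Markov's inequality, $b$ is a multiple root with probability at most $(12p+1)/p^2\leq13/p$.
\end{proof}

\section{Splitting fields of random elements in large rank}\label{sec-final}

We can now prove the general form of our result.

\begin{theorem}\label{th-general}
For each $\kappa\in(0,1)$ there are positive constants $r_0$, $c$, $C$ with the following property. Let $\G$ be of classical type and rank $r\geq r_0$, and let $(X_t)$ be the random walk defined by a $\kappa$-admissible measure on $\G(\Zz)$.
\begin{enumerate}
\item If $t\geq Cr\log r$, then with probability at least $1-e^{-ct/r}$ the polynomial $P_{X_t}$ has simple roots and splitting field $k_{X_t}$, and
\[
W'\subseteq\Gal(k_{X_t}/\Qq)\subseteq W
\]
as groups of permutations of the roots.
\item For all $t\geq0$, we have $\Gal(k_{X_t}/\Qq)\cong W$ with probability at least $1-Ce^{-ct/r^3}$.
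\end{enumerate}
\end{theorem}

\begin{proof}
(i) Take $C_1$ from Corollary~\ref{cor-moments} and put $x=\exp(t/(2C_1r))$. If $C$ is large, then $x\geq r$, and the corollary applies to every prime in $[x,2x]$. Let $\delta_0$ be the probability that $X_t$ fails~\eqref{eq-star}, so that $\delta_0\leq26/x$. Let $\delta_1$ be the probability that $X_t$ satisfies~\eqref{eq-star} but the Galois group is not transitive on $\Omega(X_t)$.

By (A3), the roots of $P_{X_t}$ are bounded by $B=\kappa^{-t}$. Take expectations in Proposition~\ref{pr-flags}, using $F_p\geq0$ when~\eqref{eq-star} fails. This gives
\[
1+e^{-c_2t/r}\geq\sum_p\nu_x(p)\,\expect F_p(X_t)\geq1-\delta_0+\delta_1-O(r^8t\,x^{-1/32}).
\]
Writing $y=t/r$, we obtain
\[
\delta_0+\delta_1\ll e^{-c_2y}+r^9y\,e^{-y/(64C_1)}.
\]
For suitable $c$ and $C$, it follows that $\delta_0+\delta_1\leq e^{-cy}$ whenever $y\geq C\log r$. Proposition~\ref{pr-galois} completes the proof of (i).

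(ii) We may assume that $t/r^3$ exceeds a large constant, so that (i) applies. The group $W/W'$ is elementary abelian of order $2$ or $4$. It therefore suffices to fix a nontrivial character $\chi\colon W\to\{\pm1\}$, and to bound the probability that the conclusion of (i) holds with Galois group contained in $\ker\chi$.

Here we follow~\cite{JKZ}. A regular semisimple element $h\in\G(\Ff_p)$ determines a conjugacy class $\theta(h)$ of $W$. By the proof of~\cite[Prop. 4.1]{JKZ}, the set where $\theta$ equals a given class $\mathcal{C}$ has density at most $|\mathcal{C}|/|W|$ in $\G(\Ff_p)$. The regular semisimple elements have density $1-O(1/p)$, with an absolute implied constant~\cite{GL}. After increasing $p_0$, the set
\[
Y_p=\{h\in\G(\Ff_p)\text{ regular semisimple}:\chi(\theta(h))=-1\}
\]
thus has density at least $1/4$ for all $p\geq p_0$. If the conclusion of (i) holds and $X_t\bmod p$ lies in $Y_p$, then a Frobenius element at $p$ lies outside $\ker\chi$~\cite[Prop. 3.2]{JKZ}.

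Let $q=pp'$ with distinct primes $p,p'\geq p_0$. In a representation $\sigma\otimes\sigma'$ of $\G(\Ff_p)\times\G(\Ff_{p'})$, the projection $\Pi_i$ is dominated by the corresponding projection for either factor. Hence Lemma~\ref{lm-gap} gives $H\geq\frac12$ in every nontrivial irreducible representation of $\G(\Zz/q\Zz)$. By Lemma~\ref{lm-compare}, the total variation distance between $X_t\bmod q$ and the uniform measure is at most
\[
|\G(\Zz/q\Zz)|^{1/2}e^{-c_1t/(4r)}\leq q^{O(r^2)}e^{-c_1t/(4r)}.
\]
Put $z=\exp(c_3t/r^3)$ with $c_3>0$ small. For $p,p'\leq z$, this distance is at most $1/z$. The events $X_t\bmod p\in Y_p$, for $p_0\leq p\leq z$, therefore have probability at least $1/5$ and pairwise covariances $O(1/z)$. By Chebyshev's inequality, the probability that none of them occurs is $O((\log z)/z)$. This proves (ii).
\end{proof}

\subsection{Proof of Theorem~\ref{th-main}}

For classical groups of rank at least $r_0$, parts (i) and (iii) follow from Theorem~\ref{th-general} and Example~\ref{ex-admissible}(1). Only finitely many groups remain. For each of them, the probability that $\Gal(k_{X_t}/\Qq)\not\cong W$ decays exponentially in $t$, by~\cite[Th. 1.1(iii)]{JKZ}. They are covered by adjusting $c$ and $C$.

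For (ii), suppose that for some $\alpha\in\{\pm\alpha_1,\ldots,\pm\alpha_r\}$ neither of $x_\alpha(\pm1)$ occurs among the first $t$ steps. Then $X_0,\ldots,X_t$ lie in a proper parabolic subgroup defined over $\Qq$. By~\cite[Lemmas 2.3 and 2.4]{JKZ}, their Galois groups are subquotients of the Weyl group of a proper Levi subgroup. That group fixes a nonzero vector in the reflection representation. The $W$-orbit of this vector spans the space and has sum zero, so the index is at least $r+1>4$. Hence none of $X_0,\ldots,X_t$ is nearly generic.

For a given $\alpha$, this event has probability $(1-\frac{2}{4r+1})^t\geq e^{-t/r}$. For $t=\lfloor r\log r\rfloor$, the expected number of such $\alpha$ is $\gg r^{1/2}$. The $2r$ events are pairwise negatively correlated, so by Chebyshev's inequality one of them occurs with probability $1-O(r^{-1/2})$. \qed

\subsection{Proofs for Example~\ref{ex-intro}}

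Statement (1) follows from Theorem~\ref{th-general} and Example~\ref{ex-admissible}(2). In (2) and (3), the actions on homology are the walks of Example~\ref{ex-admissible}(3) and (2), respectively. So we may assume that the resulting matrix $g$ satisfies the conclusion of Theorem~\ref{th-general}(i).

We claim that $P_{g^m}$ is irreducible for every $m\geq1$. The Galois group is transitive on the eigenvalues of $g$, so it suffices to show that their $m$-th powers are distinct. If two of them coincide in type $A$, then all do by double transitivity, and $\lambda^m\in\Qq$ for every eigenvalue $\lambda$. In type $C$, a relation $\lambda_i^m=\lambda_j^{\pm m}$ with $i\neq j$ has both $\lambda_i^m=\lambda_j^m$ and $\lambda_i^m=\lambda_j^{-m}$ as conjugates. So any coincidence forces the eigenvalues to be roots of unity. In both types the Galois group would be solvable, which is a contradiction.

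We conclude as in~\cite{Ri}. In (2), $P_g$ is irreducible, is not cyclotomic, and is not a polynomial in $T^m$ for any $m>1$. Hence the mapping class is pseudo-Anosov~\cite[Lemma 5.1]{CB}. In (3), no power of $g$ preserves a nonzero proper direct summand of $\Zz^{r+1}$. So no power of the automorphism preserves the conjugacy class of a nontrivial proper free factor.

Finally, let $t\leq\frac12r\log r$. The second moment argument above shows that each of the following happens with probability tending to $1$. In (1), some row index is never used, so $1$ is an eigenvalue. In (2), the twist about the longitude of some handle is never used. The meridian of that handle meets no other Lickorish curve, so it is fixed. In (3), some $y_i$ is never modified, so it is fixed. \qed

\section{Comments on hitting times and on the remaining index}\label{sec-comments}

Let $\tau_0$ be the first time at which the walk of Theorem~\ref{th-main} is nearly generic, and let $\tau_0^*$ be the last time at which it is not. Summing (i) over $t$ and using (ii), we find an absolute $C'$ such that
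\[
r\log r<\tau_0\leq\tau_0^*+1\leq C'r\log r
\]
with probability $1-O(r^{-1/2})$. The times $\tau$ and $\tau^*$ of~\cite[\S 7]{JKZ} are defined in the same way with the full Weyl group. For them we obtain only
\[
r\log r<\tau\leq\tau^*+1\leq C'r^3\log r,
\]
with the same probability.

We expect the lower bound to give the true order. For $\SL(r+1)$, what is missing is a proof that the discriminant of $P_{X_t}$ is rarely a square when $t$ is of order $r\log r$. Our method does not decide this, because $\Alt_{r+1}$ and $\Sym_{r+1}$ have the same orbits on tuples of bounded length. The same ambiguity appears in~\cite{BV,Eb}.

One may also ask for a limit law. For the walk of Example~\ref{ex-intro}(1), does the characteristic polynomial typically become irreducible at the very step when every index has been used both as a row and as a column?

\begin{thebibliography}{99}

\bibitem{AK} G. Alon and G. Kozma, \emph{The probability of long cycles in interchange processes}, Duke Math. J. 162 (2013).

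\bibitem{BGS} L. Bary-Soroker, D. Garzoni and S. Sodin, \emph{Irreducibility of the characteristic polynomials of random tridiagonal matrices}, preprint (2025).

\bibitem{Bh} R. Bhatia, \emph{Matrix analysis}, Grad. Texts in Math. 169, Springer, 1997.

\bibitem{Bo} A. Borel, \emph{Linear algebraic groups}, 2nd ed., Grad. Texts in Math. 126, Springer, 1991.

\bibitem{BV} E. Breuillard and P. Varj\'u, \emph{Irreducibility of random polynomials of large degree}, Acta Math. 223 (2019).

\bibitem{Ca} P. Cameron, \emph{Permutation groups}, Cambridge Univ. Press, 1999.

\bibitem{CB} A. Casson and S. Bleiler, \emph{Automorphisms of surfaces after Nielsen and Thurston}, Cambridge Univ. Press, 1988.

\bibitem{CT} Cureton and Thorner, preprint on the quasi-Riemann hypothesis for Dedekind zeta functions (October 2026). The statement is recalled in the introduction of~\cite{Liu}.

\bibitem{DSC} P. Diaconis and L. Saloff-Coste, \emph{Comparison techniques for random walk on finite groups}, Ann. Probab. 21 (1993).

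\bibitem{DJ} J. Dymara and T. Januszkiewicz, \emph{Cohomology of buildings and their automorphism groups}, Invent. Math. 150 (2002).

\bibitem{Eb} S. Eberhard, \emph{The characteristic polynomial of a random matrix}, Combinatorica 42 (2022).

\bibitem{FNW} M. Fannes, B. Nachtergaele and R. Werner, \emph{Finitely correlated states on quantum spin chains}, Comm. Math. Phys. 144 (1992).

\bibitem{FM} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton Univ. Press, 2012.

\bibitem{FJSS} A. Ferber, V. Jain, A. Sah and M. Sawhney, \emph{Random symmetric matrices: rank distribution and irreducibility of the characteristic polynomial}, Math. Proc. Cambridge Philos. Soc. 174 (2023).

\bibitem{GN} A. Gorodnik and A. Nevo, \emph{Splitting fields of elements in arithmetic groups}, Math. Res. Lett. 18 (2011).

\bibitem{GL} R. Guralnick and F. L\"ubeck, \emph{On $p$-singular elements in Chevalley groups in characteristic $p$}, in Groups and computation III, de Gruyter, 2001.

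\bibitem{JKZ} F. Jouve, E. Kowalski and D. Zywina, \emph{Splitting fields of characteristic polynomials of random elements in arithmetic groups}, Israel J. Math. 193 (2013); arXiv:1008.3662.

\bibitem{Ko} E. Kowalski, \emph{The large sieve and its applications}, Cambridge Tracts in Math. 175, 2008.

\bibitem{LO} J. Lagarias and A. Odlyzko, \emph{Effective versions of the Chebotarev density theorem}, in Algebraic number fields, Academic Press, 1977.

\bibitem{Liu} B. Liu, \emph{Zero-free half-planes for Hecke $L$-functions over number fields and Quasi-Riemann Hypothesis}, arXiv:2610.26835.

\bibitem{Lu} A. Lubotzky, \emph{Discrete groups, expanding graphs and invariant measures}, Birkh\"auser, 1994.

\bibitem{LR} A. Lubotzky and L. Rosenzweig, \emph{The Galois group of random elements of linear groups}, Amer. J. Math. 136 (2014).

\bibitem{Ma} J. Maher, \emph{Random walks on the mapping class group}, Duke Math. J. 156 (2011).

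\bibitem{OAI} OpenAI, \emph{The Quasi-Riemann Hypothesis: a zero-free half-plane $\mathrm{Re}\,s>7/8$}, preprint (2026), github.com/openai/math.

\bibitem{Ri} I. Rivin, \emph{Walks on groups, counting reducible matrices, polynomials, and surface and free group automorphisms}, Duke Math. J. 142 (2008).

\bibitem{SX} P. Sarnak and X. Xue, \emph{Bounds for multiplicities of automorphic representations}, Duke Math. J. 64 (1991).

\bibitem{SHH} T. Schuster, J. Haferkamp and H.-Y. Huang, \emph{Random unitaries in extremely low depth}, Science 389 (2025).

\bibitem{St} R. Steinberg, \emph{Lectures on Chevalley groups}, Yale University, 1968.

\end{thebibliography}

\end{document}
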